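# A short proof of the homotopy invariance of AF-embeddability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved that a separable exact C\*-algebra which is homotopically dominated by an AF-embeddable C\*-algebra is AF-embeddable. We give a short, elementary proof. After tensoring with one fixed positive element of an explicit AF algebra, a quasicentral approximate unit of the compact operators can be conjugated into a Cauchy sequence, and its limit gives the embedding. The proof uses no quasidiagonality theorem, no $\mathcal O_2$-embedding theorem and no extension theory.

## 1. Introduction

A C\*-algebra $A$ is *homotopically dominated* by $B$ if there are $*$-homomorphisms $\varphi\colon A\to B$ and $\psi\colon B\to A$ such that $\psi\varphi$ is homotopic to $\mathrm{id}_A$.

**Theorem 1** (Ozawa [O2]). *If a separable exact C\*-algebra $A$ is homotopically dominated by an AF-embeddable C\*-algebra $B$, then $A$ is AF-embeddable.*

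### Previous proofs

The proofs known to me first embed the cone $C_0((0,1],A)$ into an AF algebra. They then pass to Theorem 1 using Spielberg's results on AF-embeddability of extensions [Sp]. There are three approaches to the cone.

* Ozawa [O2] uses Voiculescu's theorem that cones are quasidiagonal [V] and Dadarlat's approximation theorem for exact quasidiagonal algebras [D1]. He builds the AF algebra by two nested inductions, matching approximate representations along successively finer partitions of $[0,1]$. See [BO, Chapter 8] for a textbook account.
* Rørdam [R] constructs an AH algebra which absorbs $\mathcal O_\infty$. His argument rests on the Kirchberg–Rørdam absorption theorem [KR] and Kirchberg's $\mathcal O_2$-embedding theorem [KP].
* Gabe [G] embeds every separable exact algebra whose primitive ideal space has no nonempty compact open subset. He uses Rørdam's algebra and the ideal-related $\mathcal O_2$-embedding theorem.

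For a recent survey of AF-embeddability, see [Sc].

### What is new

We give a direct proof of the following statement, without any of the theorems just listed.

**Theorem 2.** *There is a unital AF algebra $E$ with the following property. For every separable Hilbert space $H$ and every separable exact C\*-algebra $A\subset B(H)$, there is an injective $*$-homomorphism*
$$\Theta\colon C([0,1],A)\to B(H)\otimes E$$
*such that $\Theta(g)-g(0)\otimes1\in K(H)\otimes E$ for all $g$.*

In particular, $\Theta$ embeds the cone into $K(H)\otimes E$. Since $\Theta$ is also controlled at the endpoint $0$, Theorem 1 follows in a few lines (Section 5).

The idea is as follows. We construct a positive element $k$ of an AF algebra such that $0\oplus k$ is approximately unitarily equivalent to $k\oplus k$. Tensoring with $k$ therefore makes multiplicities irrelevant. Exactness implies that, given two late terms $e,f$ of a quasicentral approximate unit of $K(H)$, each fits inside finitely many copies of the other, almost compatibly with $A$. Hence $e\otimes k$ and $f\otimes k$ are almost conjugate by a unitary that almost commutes with $A$. This is Lemma 5, the main new step. It is proved by writing down one unitary, and it replaces the induction along partitions in [O2].

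Several ingredients have precedents. The algebra in Lemma 3 is a variant of those of Mortensen [M] and Rørdam [R], and Rørdam already found a single AF algebra containing all separable exact cones. Lemma 4 is a standard form of exactness; compare [O1] and [D2]. Uniqueness by mutual absorption is familiar from the theory of $\mathcal O_2$ [KP]. The use of quasicentral approximate units [A] to produce approximate representations goes back to [CH] and [V].

### Conventions and tools

Hilbert spaces and AF algebras are separable, and tensor products are spatial. We write $K(H)^+=K(H)+\mathbb C1$, and "ucp" means unital completely positive. Tensor products and sequential inductive limits of AF algebras are AF.

Besides basic results such as Stinespring's theorem, we use three textbook facts.

**(F1)** If $A\subset B(H)$ is exact and contains $1_H$, then the inclusion is a point-norm limit of compositions of ucp maps $A\to M_q\to B(H)$. This is Kirchberg's characterization of exactness [K], which all the earlier proofs also use. It is essentially the definition of exactness in [BO]; see §§2.2–2.3 and Theorem 3.9.1 there.

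**(F2)** Every positive functional on a C\*-algebra of operators containing the identity is a weak\* limit of finite sums of vector functionals $x\mapsto\langle x\xi,\xi\rangle$ [Di, 3.4.1].

**(F3)** If $B\subset\widehat B$ are C\*-algebras, then every representation of $B$ is a direct summand of the restriction of a representation of $\widehat B$ [Di, 2.10.2].

## 2. A positive element that absorbs itself

**Lemma 3.** *There are a unital AF algebra $D$ and a positive element $k\in D$ with spectrum $[0,1]$ such that the following holds. For every $\varepsilon>0$ there is a continuous path of unitaries $U\colon[0,1]\to M_2(D)$ with $U(0)=1$ and*
$$\|U(s)(0\oplus k)U(s)^*-(sk\oplus k)\|<\varepsilon\qquad(0\le s\le1).$$

*Proof.* We first solve the problem in matrices, with error $5/n$. For $n,i\ge1$ put
$$\lambda_{n,i}=\max\Big\{0,\ 1-\frac{\lceil\log_2 i\rceil}{n}\Big\},\qquad x_n=\operatorname{diag}(\lambda_{n,1},\dots,\lambda_{n,2^n}).$$
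Fix $n$, let $X(s)=sx_n\oplus x_n$, and list eigenvalues in decreasing order. The $i$-th eigenvalues of $X(0)$ and $X(1)$ are $\lambda_{n,i}$ and $\lambda_{n,\lceil i/2\rceil}$, which differ by at most $1/n$. Since $X(0)\le X(s)\le X(1)$, the min–max principle shows that the $i$-th eigenvalues of $X(0)$ and $X(s)$ also differ by at most $1/n$.

Let $Y(s)$ be obtained from the diagonal matrix $X(s)$ by putting $1/(2n)$ in each entry directly above or below the diagonal. Then $\|Y(s)-X(s)\|\le1/n$, so the $i$-th eigenvalues of $Y(0)$ and $Y(s)$ differ by at most $3/n$.

Reading the eigenvalue equation row by row shows that an eigenvector of $Y(s)$ is determined by its eigenvalue and its first coordinate. Thus the eigenvalues are simple, and the $i$-th unit eigenvector, normalized to have positive first coordinate, is continuous in $s$. Let $U_n(s)$ be the unitary carrying this eigenbasis of $Y(0)$ to that of $Y(s)$. Then $U_n$ is continuous, $U_n(0)=1$, and
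$$\|U_n(s)X(0)U_n(s)^*-X(s)\|\le5/n.\tag{1}$$

We now arrange for every $x_n$ to be a tensor factor of $k$. Let $Z$ be the C\*-algebra of bounded functions on $[0,1]$ generated by the indicator functions of the intervals $[r,1]$, $r\in\mathbb Q\cap[0,1]$. It is a unital commutative AF algebra containing the function $z(t)=t$. It is invariant under $g\mapsto g(\lambda\,\cdot)$ for rational $\lambda\in[0,1]$. Put
$$D_0=Z,\qquad D_n=Z\otimes M_2\otimes M_4\otimes\cdots\otimes M_{2^n},$$
viewed as algebras of matrix-valued functions on $[0,1]$. Define unital $*$-homomorphisms $\iota_n\colon D_{n-1}\to D_n=M_{2^n}(D_{n-1})$ by
$$\iota_n(g)(t)=\operatorname{diag}\big(g(\lambda_{n,1}t),\dots,g(\lambda_{n,2^n}t)\big).$$
They are injective because $\lambda_{n,1}=1$.

Let $D$ be the inductive limit and let $k$ be the image of $z\in D_0$. Its spectrum is $[0,1]$, and in $D_n$ it equals
$$z\otimes x_1\otimes\cdots\otimes x_n.$$
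All factors have norm one. By (1), we may therefore take $U=1\otimes U_n$, acting in the last factor, for any $n>5/\varepsilon$. ∎

## 3. Comparing approximate units

In this section $A\subset B(H)$ is exact and contains $1_H$, and $F$ is a nonempty finite set of unitaries in $A$.

**Lemma 4.** *For every $\varepsilon>0$ there are a finite-rank projection $p$ on $H$ and an isometry $V\colon H\to H\otimes\ell^2$ with range in $pH\otimes\ell^2$ such that*
$$\|(a\otimes1)V-Va\|<\varepsilon\qquad(a\in F).$$

*Proof.* By (F1), choose ucp maps $\alpha\colon A\to M_q$ and $\beta\colon M_q\to B(H)$ with $\|\beta\alpha(a)-a\|<\varepsilon^2/2$ for $a\in F$.

Apply (F2) to the positive functional $[a_{ij}]\mapsto\sum_{i,j}\alpha(a_{ij})_{ij}$ on $M_q(A)\subset B(H^q)$. A sum of $r$ vector functionals on this algebra has the form
$$[a_{ij}]\mapsto\sum_{i,j}\langle(a_{ij}\otimes1)\xi_j,\xi_i\rangle,\qquad \xi_1,\dots,\xi_q\in H\otimes\mathbb C^r.$$
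So $\alpha$ is a pointwise limit of maps $a\mapsto W^*(a\otimes1)W$, where $W\colon\mathbb C^q\to H\otimes\mathbb C^r$ has columns $\xi_j$. As $W^*W\to\alpha(1)=1$, we can replace $W$ by $W(W^*W)^{-1/2}$. We may thus assume that $\alpha(a)=W^*(a\otimes1)W$ for an isometry $W$. Its range lies in $pH\otimes\mathbb C^r$ for some finite-rank projection $p$.

By Stinespring's theorem, $\beta(y)=R^*(y\otimes1)R$ for an isometry $R\colon H\to\mathbb C^q\otimes\ell^2$. Put $V=(W\otimes1)R$ and identify $\mathbb C^r\otimes\ell^2$ with $\ell^2$. Then $V^*(a\otimes1)V=\beta\alpha(a)$, so for $a\in F$,
$$\|(a\otimes1)V-Va\|^2=\|2-a^*\beta\alpha(a)-\beta\alpha(a)^*a\|\le2\|\beta\alpha(a)-a\|<\varepsilon^2.\qquad∎$$

Let $p$ be a finite-rank projection and let $\delta>0$. An *$(F,p,\delta)$-cutoff* is a finite-rank operator $e$ on $H$ with
$$0\le e\le1,\qquad ep=p,\qquad\|[e,a]\|<\delta\quad(a\in F).$$
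Cutoffs always exist. Indeed, take finite-rank projections $P_n\ge p$ increasing to $1$. The tuples $([P_n,a])_{a\in F}$ tend weakly to $0$ in the Banach space $K(H)^F$. By Mazur's lemma, some convex combination of the $P_n$ is a cutoff.

Take $D$ and $k$ from Lemma 3, and set
$$E=K(\mathbb C\oplus\ell^2)^+\otimes D,\qquad J=K(H)\otimes E,\qquad T=J+1_H\otimes E.$$
Thus $J$ is an ideal and $T$ is a unital C\*-subalgebra of $B(H)\otimes E$. If $D$ is represented faithfully and unitally on a Hilbert space $L$, then $B(H)\otimes E$ acts on $\big(H\oplus(H\otimes\ell^2)\big)\otimes L$. We write $a$ for any amplification $a\otimes1$ of $a\in A$.

Number the coordinates of $\mathbb C\oplus\ell^2$ by $0,1,2,\dots$. For $b_0,\dots,b_m\in K(H)$, put
$$\Delta(b_0,\dots,b_m)=\operatorname{diag}(b_0,\dots,b_m,0,0,\dots)\otimes k\in J.$$
Define a pseudometric on $J$ by
$$d_F(x,y)=\inf\Big\{\|uxu^*-y\|+\max_{a\in F}\|[u,a]\|\ :\ u\in T\text{ unitary}\Big\}.$$
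Symmetry and the triangle inequality follow by taking adjoints and products of unitaries. The purpose of $k$ is the following rule.

**(∗)** *Permuting the entries of $\Delta(b_0,\dots,b_m)$, or copying an entry into a position occupied by $0$, gives an element at $d_F$-distance zero.*

For a permutation, use a permutation matrix. For copying, use the unitary $U(1)$ of Lemma 3 in the two positions concerned, with $\varepsilon$ arbitrarily small. These unitaries lie in $1_H\otimes E$, so they commute with $A$.

**Lemma 5.** *For every $\varepsilon>0$ there are a finite-rank projection $p$ and $\delta>0$ such that any two $(F,p,\delta)$-cutoffs $e,f$ satisfy*
$$d_F(\Delta(e),\Delta(f))<12\varepsilon.$$

*Proof.* For this $\varepsilon$, take $U$ from Lemma 3 and $p,V$ from Lemma 4. Regard $U$ as an element of $C[0,1]\otimes M_2(D)$. For a positive contraction $f$ on $H$, functional calculus in the first factor gives a unitary $U(f)\in B(H)\otimes M_2(D)$, acting on $(H\oplus H)\otimes L$. Approximate $U$ uniformly by a polynomial with coefficients in $M_2(D)$. Since $\|[f^j,a]\|\le j\|[f,a]\|$, we obtain $\delta>0$, independent of $f$, such that
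$$\|[f,a]\|<\delta\ \Longrightarrow\ \|[U(f),a]\|<\varepsilon\qquad(a\in F).$$

Let $e,f$ be $(F,p,\delta)$-cutoffs. Both $fH$ and $pH$ are finite-dimensional. After composing $V$ with a unitary acting on $\ell^2$, we may therefore assume that $V(fH)\subset pH\otimes\mathbb C^m$ for some $m\ge1$. Define an isometry $S$ and a unitary $u$ by
$$S=(1_H\oplus V)\otimes1_L,\qquad u=1+S\,(U(f)-1)\,S^*.$$
For $a\in F$ we have $\|S^*a-aS^*\|=\|Sa-aS\|<\varepsilon$, because $a$ is unitary. Hence
$$\|[u,a]\|<2\varepsilon+\varepsilon+2\varepsilon=5\varepsilon.$$

Choose an orthonormal basis $\xi_1,\dots,\xi_r$ of $fH$ with $f\xi_j=s_j\xi_j$. Let $\Pi_j\subset H\oplus(H\otimes\ell^2)$ be the plane with orthonormal basis $(\xi_j,0),(0,V\xi_j)$. These planes are mutually orthogonal. The unitary $u$ acts on $\Pi_j\otimes L$ as $U(s_j)$. Since $U(0)=1$, it is the identity on the orthogonal complement of these subspaces. In particular $u\in1+J\subset T$.

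Now compare
$$x=\Delta(0,\underbrace{e,\dots,e}_{m})\quad\text{and}\quad y=\Delta(f,\underbrace{e,\dots,e}_{m}).$$
Since $ep=p$ and $V\xi_j\in pH\otimes\mathbb C^m$, each $\Pi_j\otimes L$ reduces $x$ and $y$. On it, $x$ acts as $0\oplus k$ and $y$ as $s_jk\oplus k$. On the orthogonal complement of these subspaces, $x$ and $y$ agree. Lemma 3 gives $\|uxu^*-y\|<\varepsilon$, so $d_F(x,y)<6\varepsilon$.

By (∗), this says that $d_F(\Delta(e),\Delta(e,f))<6\varepsilon$. Exchanging the roles of $e$ and $f$ gives $d_F(\Delta(f),\Delta(e,f))<6\varepsilon$. The triangle inequality finishes the proof. ∎

## 4. Proof of Theorem 2

Adjoining $1_H$ preserves exactness, so we may assume $1_H\in A$. Choose increasing nonempty finite sets $F_n$ of unitaries whose union spans a dense subspace of $A$. Let $p_n,\delta_n$ be given by Lemma 5 for $F_n$ and $\varepsilon=2^{-n}/12$. The conclusion of that lemma persists when $p$ is enlarged and $\delta$ is decreased. We may thus assume that $p_n\uparrow1$ and $\delta_n\downarrow0$.

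Choose $(F_n,p_n,\delta_n)$-cutoffs $e_n$. Then $e_n\to1$ strongly, and $\|[e_n,a]\|\to0$ for all $a\in A$. Since $e_{n+1}$ is also an $(F_n,p_n,\delta_n)$-cutoff, there are unitaries $u_n\in T$ with
$$\|u_n\Delta(e_{n+1})u_n^*-\Delta(e_n)\|<2^{-n},\qquad\|[u_n,a]\|<2^{-n}\quad(a\in F_n).$$
Put $w_n=u_1\cdots u_{n-1}$. The norm limits
$$h=\lim_n w_n\Delta(e_n)w_n^*,\qquad\pi(a)=\lim_n w_naw_n^*\quad(a\in A)$$
exist. Here $h\in J$ is a positive contraction and $\pi\colon A\to B(H)\otimes E$ is a unital $*$-homomorphism.

Since $\|[e_n,a]\|\to0$, the element $h$ commutes with $\pi(A)$. So there is a $*$-homomorphism $\Theta$ on $C([0,1],A)=C[0,1]\otimes A$ with
$$\Theta(c\otimes a)=c(h)\pi(a)\qquad(c\in C[0,1],\ a\in A).$$
Every element of $T$ commutes with $A$ modulo $J$, so $\pi(a)-a\otimes1\in J$. As $h\in J$, it follows that $\Theta(g)-g(0)\otimes1\in J$ for all $g$.

It remains to check injectivity. Write $\Delta(e_n)=e_n\otimes k_0$, where $k_0=\operatorname{diag}(k,0,0,\dots)\in E$ has spectrum $[0,1]$. Given $t\in[0,1]$, choose a state $\omega$ on $E$ with $\omega(k_0^j)=t^j$ for all $j$. Let $g(s)=\sum_js^ja_j$ be a polynomial with coefficients in $A$. Applying the contraction $\mathrm{id}\otimes\omega$, and then using that $e_n\to1$ strongly, we get
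$$\|\Theta(g)\|=\lim_n\Big\|\sum_je_n^ja_j\otimes k_0^j\Big\|\ \ge\ \liminf_n\Big\|\sum_jt^je_n^ja_j\Big\|\ \ge\ \|g(t)\|.$$
Polynomials are dense and $t$ is arbitrary, so $\Theta$ is isometric. ∎

## 5. Proof of Theorem 1

Let $\varphi\colon A\to B$ and $\psi\colon B\to A$ implement the domination. The homotopy is a $*$-homomorphism $\gamma\colon A\to C([0,1],A)$ with
$$\gamma(a)(0)=\psi\varphi(a),\qquad\gamma(a)(1)=a.$$
In particular, $\gamma$ is injective. Represent $A$ faithfully on a separable Hilbert space $H$, and take $\Theta$ from Theorem 2.

Let $\widehat B$ be an AF algebra containing $B$, and view $\psi$ as a representation of $B$ on $H$. By (F3), there is a representation $\rho$ of $\widehat B$ on a space $\widehat H=H\oplus H'$ such that $\rho|_B=\psi\oplus\sigma$ for some representation $\sigma$ of $B$. Restricting to the closed span of $H$ and $\rho(\widehat B)H$, we may take $\widehat H$ separable. Define an injective $*$-homomorphism $\Phi\colon A\to B(\widehat H)\otimes E$ by
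$$\Phi(a)=\Theta(\gamma(a))\oplus\big(\sigma\varphi(a)\otimes1\big).$$
Theorem 2 gives $\Phi(a)-\rho\varphi(a)\otimes1\in K(\widehat H)\otimes E$. Therefore
$$\Phi(A)\subset\big(\rho(\widehat B)+K(\widehat H)\big)\otimes E.$$

Finally, $\rho(\widehat B)+K(\widehat H)$ is AF. To see this, let $B_1\subset B_2\subset\cdots$ be finite-dimensional C\*-subalgebras with dense union in $\widehat B$, and let $(\zeta_i)$ be dense in $\widehat H$. The spaces
$$H_n=\operatorname{span}\{\zeta_i,\ \rho(b)\zeta_i: i\le n,\ b\in B_n\}$$
are finite-dimensional and increasing, and $H_n$ reduces $\rho(B_n)$. So the algebras $\rho(B_n)+B(H_n)$ form an increasing sequence of finite-dimensional C\*-algebras with dense union in $\rho(\widehat B)+K(\widehat H)$.

Since $E$ is also AF, $\Phi$ embeds $A$ into an AF algebra. ∎
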